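\documentclass[reqno]{amsart}
\usepackage[textwidth=16cm]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\Wel}{W^{\mathrm{el}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{Large-strain thermoviscoelasticity with constant heat capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study frame-indifferent, heat-conducting, nonsimple Kelvin-Voigt solids in quasistatic motion in two and three dimensions. The known large-data existence results require the thermal stress to stay bounded as the temperature grows. If the heat capacity is constant, this rules out every thermal stress, including the entropic elasticity of rubber. We prove global existence of weak solutions for constant heat capacity and an arbitrary coupling potential. The heat equation holds as an equality between integrable terms, without renormalization or defect measure. The solutions are limits of an unregularized staggered scheme with an isentropic mechanical step. The main estimate shows that the energy dissipated in a time interval of length $h$ is of order $h^\mu$ for every $\mu<1$. If the hyperstress is linear and the heat conductivity does not depend on the temperature, we obtain a unique global strong solution with bounded temperature.
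\end{abstract}

\maketitle

\section{Introduction}

In many solids that sustain large strains, a substantial part of the stress is proportional to the absolute temperature. This is the case for rubber, whose elasticity is mainly entropic \cite{Chadwick}, for the usual law of thermal expansion, and for Landau-type models of shape memory alloys \cite{Falk}. In one space dimension, the large-data theory of heat-conducting viscous solids goes back to {\sc Dafermos \& Hsiao} \cite{DH}. In higher dimensions, frame-indifferent models have become accessible only recently, and only for weak thermal coupling. The purpose of this article is to treat thermal stresses that grow linearly with the temperature.

The deformation $y$ and the temperature $\theta$ of a second-grade Kelvin-Voigt solid occupying $\Omega\subset\R^d$ evolve, in the absence of inertia, according to
\begin{subequations}\label{system}
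\begin{align}
-\diver\big(\partial_F W(\nabla y,\theta)+\partial_{\dot F}R(\nabla y,\nabla\dot y)-\diver\partial_G H(\nabla^2y)\big)&=f,\\
c_V\dot\theta-\diver\big(\cK(\nabla y,\theta)\nabla\theta\big)&=\xi(\nabla y,\nabla\dot y)+\theta\,\partial_{F\theta}W(\nabla y,\theta):\nabla\dot y. \label{heat-intro}
\end{align}
\end{subequations}
Here $W$ is the free energy, $H$ the strain gradient energy, $R$ a frame-indifferent viscous potential, $\xi=2R$ the dissipation rate, $\cK$ the pulled-back heat conductivity, and $c_V=-\theta\partial^2_\theta W$ the heat capacity.

Global weak solutions of \eqref{system} were constructed by {\sc Mielke \& Roub\'{\i}\v{c}ek} \cite{MR}. {\sc Badal, Friedrich \& Kru\v{z}\'ik} \cite{BFK} recovered them from a staggered scheme without regularization. Later work concerns positivity of the temperature \cite{BFKM}, inertia \cite{ABFS}, and frame-indifferent discretization \cite{BFHKM}. This theory rests on the hypothesis
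\begin{equation}\label{weak-coupling}
|\partial_FW(F,\theta)-\partial_FW(F,0)|\le C(1+|F|)\qquad\text{for all }\theta\ge0 .
\end{equation}
On the other hand, the heat capacity is constant if and only if
\begin{equation}\label{free}
W(F,\theta)=\Wel(F)+\theta\,\Phi(F)+c_V\,\theta(1-\log\theta)
\end{equation}
for some functions $\Wel$ and $\Phi$. For such energies, \eqref{weak-coupling} forces $\Phi$ to be constant. Hence no material with constant heat capacity and nonzero thermal stress is covered.

The obstacle is the last term in \eqref{heat-intro}. Even if the dissipation is known to be finite, the theory of parabolic equations with $L^1$-data \cite{BG} gives $\theta\in L^s$ only for $s<\frac{d+2}{d}$, whereas the product with $\nabla\dot y\in L^2$ requires $s=2$. The same difficulty is well known at small strains. There it has been avoided by assuming sublinear thermal stresses \cite{BlG}, or a growing heat capacity or superquadratic dissipation \cite{PZ,Rou}. For constant heat capacity, {\sc Winkler} \cite{Win} recently obtained generalized solutions of the small-strain system with inertia. We know of no large-data existence result for \eqref{system} with \eqref{free}, nonconstant $\Phi$, and $d\ge2$.

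Our first result (Theorem \ref{thm:existence}) provides global weak solutions for $d\in\{2,3\}$ and every $\Phi\in C^2$, without conditions on its sign, growth, or convexity. The temperature belongs to $L^\infty(0,T;L^2(\Omega))$, so that \eqref{heat-intro} holds in the ordinary weak sense, and the total energy balance is an equality. Our second result (Theorem \ref{thm:unique}) concerns quadratic higher-gradient energies. In this case the temperature stays bounded, and the problem has exactly one strong solution if the conductivity is independent of $\theta$. Throughout, we neglect inertia and take the viscosity independent of the temperature, see Remark \ref{rem:comparison}.

Let us describe the organization of the paper and the main arguments. Section \ref{sec:model} contains the model and the results. From \cite{BFK} we take the idea of designing a staggered scheme in which dissipation and coupling cancel in the discrete total energy, so that the energy can be bounded inductively without regularization. We realize this cancellation with a mechanical step that keeps the entropy fixed. The \emph{potential temperature} $u=\theta e^{-\Phi(\nabla y)}$ (for $c_V=1$) then solves a linear parabolic equation with source $\xi e^{-\Phi}$, from which the adiabatic term has disappeared. The price is a drift of the size of $\nabla^2y$, which the strain gradient energy makes subcritical. In Section \ref{sec:scheme} this leads to a bound on the total dissipation.

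Section \ref{sec:decay} is the core of the paper. We show that the dissipation on time intervals of length $h$ is $O(h^\mu)$, by freezing coefficients and iterating in the manner of Morrey and Campanato (see \cite{Gia}), but in the time variable only. In three dimensions, the thermal stress can be treated as a given force once $\mu>\frac12$. To get from $\mu=0$ beyond this threshold, we use that only time increments of the thermal stress enter the estimate, and we control these through the equation for $u$. In Section \ref{sec:limit} we pass to the limit. As in \cite{BFK,MR}, the strain rates converge strongly by a comparison of discrete and continuous energy balances. Section \ref{sec:unique} contains the proof of Theorem \ref{thm:unique}.

\section{The model and main results}\label{sec:model}

\subsection{Setting and assumptions}
Let $d\in\{2,3\}$, $p>d$, and $I=[0,T]$. Let $\Omega\subset\R^d$ be a bounded, connected Lipschitz domain. Its boundary $\Gamma$ is the disjoint union of Borel sets $\Gamma_D$ and $\Gamma_N$, where $\Gamma_D$ has positive surface measure. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $q'=q/(q-1)$, and
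\[
V=\{v\in H^1(\Omega;\R^d): v=0\text{ on }\Gamma_D\},\qquad \|v\|_V=\|\nabla v\|_2 .
\]
We fix $0<c_0<C_0$. Generic constants $c,C>0$ may depend on the data, on $T$, and on the exponents under consideration, but never on the time step.

\medskip
\noindent\textbf{Free energy:} We consider \eqref{free} with $c_V=1$, which can be achieved by rescaling $\theta$. We assume:
\begin{enumerate}[label=(W.\arabic*)]
\item $\Wel,\Phi\in C^2(GL^+(d))$ are frame indifferent, and $\Wel\ge0$;
\item\label{W2} $\Wel(F)\ge c_0\big(|F|^2+(\det F)^{-q_0}\big)-C_0$ for some $q_0\ge\frac{pd}{p-d}$.
\end{enumerate}

\noindent\textbf{Higher-gradient energy:} Let $X$ be a separable reflexive Banach space which contains $C^\infty(\overline\Omega;\R^d)$ and embeds continuously into $W^{2,p}(\Omega;\R^d)$. Let $\cH\in C^1(X;[0,\infty))$ be frame indifferent and satisfy:
\begin{enumerate}[label=(H.\arabic*)]
\item\label{H1} every subset of $X$ on which $\cH+\|\cdot\|_{H^1}$ is bounded is bounded in $X$;
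\item\label{H2} for every bounded subset of $X$ there is $c>0$ such that, for all $y_1,y_2$ in this set,
\[
\cH(y_2)\ge\cH(y_1)+\langle\cH'(y_1),y_2-y_1\rangle+c\|\nabla^2(y_2-y_1)\|_p^p .
\]
\end{enumerate}
In particular, $\cH$ is convex. The two model cases, with any $\gamma>0$, are
\begin{align}
X&=W^{2,p}(\Omega;\R^d), & \cH(y)&=\gamma\int_\Omega|\nabla^2y|^p\di x, \label{ex1}\\
X&=H^3(\Omega;\R^d),\quad p=4, & \cH(y)&=\gamma\int_\Omega|\nabla^2y|^2+|\nabla^3y|^2\di x. \label{ex2}
\end{align}
The first is the standard second-grade material in \eqref{system}. We set $X_0=X\cap V$ and
\[
\cY=\{y\in\id+X_0:\det\nabla y>0\text{ in }\overline\Omega\},\qquad \cM(y)=\cH(y)+\int_\Omega\Wel(\nabla y)\di x .
\]

\noindent\textbf{Dissipation:} With $C=F^TF$ and $\dot C=\dot F^TF+F^T\dot F$, let
\[
\xi(F,\dot F)=2R(F,\dot F)=\dot C:D(C)\dot C .
\]
Here $D(C)$ is a symmetric operator on $\R^{d\times d}_{\rm sym}$ with eigenvalues in $[c_0,C_0]$, and $D$ is locally Lipschitz. The viscous stress defines the symmetric bilinear form
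\[
A(y;v,z)=\int_\Omega\partial_{\dot F}R(\nabla y,\nabla v):\nabla z\di x,\qquad A(y;v,v)=\int_\Omega\xi(\nabla y,\nabla v)\di x .
\]

\noindent\textbf{Heat conductivity:} We set $\cK(F,\theta)=(\det F)F^{-1}\mathbb K(\theta)F^{-T}$, where $\mathbb K\colon[0,\infty)\to\R^{d\times d}_{\rm sym}$ is continuous with eigenvalues in $[c_0,C_0]$. On $\Gamma$, the outward heat flux equals $\kappa(\theta-\theta_\flat)$ with $\kappa\ge0$.

\medskip
\noindent\textbf{Data:} Given $f\in H^1(I;L^2(\Omega;\R^d))$ and $g\in H^1(I;L^2(\Gamma_N;\R^d))$, we write
\[
\langle\ell(t),z\rangle=\int_\Omega f(t)\cdot z\di x+\int_{\Gamma_N}g(t)\cdot z\di S .
\]
Let $\theta_\flat\in L^2(I\times\Gamma)$ and $\theta_0\in L^2(\Omega)$ be nonnegative. Let $y_0\in\cY$ satisfy
\begin{equation}\label{compat}
|\langle\cH'(y_0),z\rangle|\le C\|z\|_V\qquad\text{for all }z\in X_0 .
\end{equation}
This means that the initial strain rate is square integrable, and it is not a restriction on size. In both model cases it holds whenever $y_0-\id\in C_c^\infty(\Omega;\R^d)$.

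\begin{definition}[Weak solution]\label{def:weak}
Let $y\in L^\infty(I;X)\cap H^1(I;H^1(\Omega;\R^d))$ take values in $\cY$, with $y(0)=y_0$ and $\inf_{I\times\Omega}\det\nabla y>0$. Let $\theta\in L^2(I\times\Omega)\cap L^1(I;W^{1,1}(\Omega))$ be nonnegative. We call $(y,\theta)$ a \emph{weak solution} if
\begin{equation}\label{weak-mech}
A(y;\dot y,z)+\langle\cH'(y),z\rangle+\int_\Omega\big(\partial_F\Wel(\nabla y)+\theta\,\partial_F\Phi(\nabla y)\big):\nabla z\di x=\langle\ell,z\rangle
\end{equation}
for a.e.\ $t\in I$ and all $z\in X_0$, and if
\begin{multline}\label{weak-heat}
\int_0^T\!\!\int_\Omega\cK(\nabla y,\theta)\nabla\theta\cdot\nabla\varphi-\theta\dot\varphi\di x\di t+\kappa\int_0^T\!\!\int_\Gamma(\theta-\theta_\flat)\varphi\di S\di t\\
=\int_0^T\!\!\int_\Omega\big(\xi(\nabla y,\nabla\dot y)+\theta\,\partial_F\Phi(\nabla y):\nabla\dot y\big)\varphi\di x\di t+\int_\Omega\theta_0\varphi(0)\di x
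\end{multline}
for all $\varphi\in C^\infty(I\times\overline\Omega)$ with $\varphi(T)=0$.
\end{definition}

\begin{remark}[Comparison to \cite{BFK,MR}]\label{rem:comparison}
The new feature is that \eqref{weak-coupling} is dropped. In other respects the assumptions of \cite{BFK,MR} are more general. They allow a variable heat capacity, a temperature-dependent viscosity, and a merely convex $H$, and they do not need \eqref{compat}. Our proof uses that the viscosity varies uniformly little over short times, which we cannot guarantee if $D$ depends on $\theta$.
\end{remark}

\subsection{Approximation and existence of solutions}
Let $\tau=T/N$ with $N\in\mathbb N$, $t_k=k\tau$, and $I_k=(t_{k-1},t_k]$. We put
\[
E(F)=e^{\Phi(F)} .
\]
The entropy is $\log\theta-\Phi(F)=\log u$, where $u=\theta/E(F)$, and the internal energy is $\Wel(F)+uE(F)$.

Let $\Psi\in C^2(GL^+(d))$, and suppose that the segment $F_s=F_0+s(F-F_0)$, $s\in[0,1]$, lies in $GL^+(d)$. We define $\Psi^\sharp(F_0,F)=\int_0^1s^{-1}(\Psi(F_s)-\Psi(F_0))\di s$. Then
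\begin{equation}\label{sharp}
\partial_F\Psi^\sharp(F_0,F)=\int_0^1\partial_F\Psi(F_s)\di s,\qquad \partial_F\Psi^\sharp(F_0,F):(F-F_0)=\Psi(F)-\Psi(F_0).
\end{equation}

The scheme starts from $y^0=y_0$ and $\theta^0=\theta_0$. We abbreviate $F^k=\nabla y^k$, $E^k=E(F^k)$, $u^k=\theta^k/E^k$, and $v^k=(y^k-y^{k-1})/\tau$. In the \emph{mechanical step}, $y^k$ is a minimizer of
\begin{equation}\label{mech-step}
\cH(y)+\int_\Omega(\Wel)^\sharp(F^{k-1},\nabla y)+u^{k-1}E^\sharp(F^{k-1},\nabla y)+\frac1\tau R(F^{k-1},\nabla y-F^{k-1})\di x-\langle\ell(t_k),y\rangle
\end{equation}
among all $y\in\id+X_0$ with $\|\nabla y-F^{k-1}\|_\infty\le\delta$. The number $\delta>0$ only serves to keep the segments in $GL^+(d)$, and the constraint will be inactive. In the \emph{thermal step}, $\theta_\tau$ is the variational solution on $I_k$ of the linear problem
\begin{equation}\label{therm-step}
\begin{aligned}
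\dot\theta_\tau-\diver\big(\cK(F^k,\theta^{k-1})\nabla\theta_\tau\big)&=\xi(F^{k-1},\nabla v^k),\\
\theta_\tau(t_{k-1}+)&=u^{k-1}E^k,
\end{aligned}
\end{equation}
with outward flux $\kappa(\theta_\tau-\theta_\flat)$ on $\Gamma$. We then set $\theta^k=\theta_\tau(t_k)$. We denote by $\hat y_\tau$ the piecewise affine interpolant of $(y^k)_k$.

\begin{theorem}[Global existence and convergence of the scheme]\label{thm:existence}
Under the above assumptions there are $\delta,\tau_0>0$ such that the following holds.

{\rm(i)} (The scheme) For $\tau\le\tau_0$, the steps \eqref{mech-step}--\eqref{therm-step} are well defined for $k=1,\dots,N$, and $\theta_\tau\ge0$.

{\rm(ii)} (Convergence) Every sequence $\tau\to0$ has a subsequence along which
\[
\hat y_\tau\to y\ \text{ in } C(I;C^1(\overline\Omega;\R^d))\cap H^1(I;H^1(\Omega;\R^d)),\qquad \theta_\tau\to\theta\ \text{ in }L^2(I\times\Omega),
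\]
where $(y,\theta)$ is a weak solution in the sense of Definition \ref{def:weak}.

{\rm(iii)} (Regularity and energy balance) We have $\theta\in L^\infty(I;L^2(\Omega))\cap L^r(I;W^{1,r}(\Omega))$ for $1\le r<\frac{d+2}{d+1}$. For every $\mu\in(0,1)$ and $0\le s<t\le T$,
\begin{equation}\label{morrey-limit}
\int_s^t\|\nabla\dot y\|_2^2\di t'+\|\nabla^2y(t)-\nabla^2y(s)\|_p^p\le C_\mu(t-s)^\mu .
\end{equation}
Moreover, for a.e.\ $t\in I$,
\begin{equation}\label{energy-balance}
\cM(y(t))+\int_\Omega\theta(t)\di x=\cM(y_0)+\int_\Omega\theta_0\di x+\int_0^t\Big(\langle\ell,\dot y\rangle+\kappa\int_\Gamma(\theta_\flat-\theta)\di S\Big)\di t'.
\end{equation}
\end{theorem}

\begin{remark}[Relation to other schemes]
In \cite{BFK,MR}, the mechanical step is performed at fixed temperature. Splitting at fixed entropy was proposed for numerical purposes by {\sc Armero \& Simo} \cite{AS}, and $\partial_F\Psi^\sharp$ is the mean value discrete gradient, see \cite{MQR}. Combining the two retains the cancellation found in \cite{BFK} and leaves $u$ exactly unchanged in the mechanical step.
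\end{remark}

\subsection{Strong solutions for linear hyperstress}
If $\cH$ is a quadratic form, as in \eqref{ex2}, more can be said.

\begin{theorem}[Regularity and uniqueness]\label{thm:unique}
Suppose in addition that $\cH$ is a quadratic form and that $\theta_0$ and $\theta_\flat$ are bounded.

{\rm(i)} (Regularity) The solutions of Theorem \ref{thm:existence} satisfy
\begin{equation}\label{strong}
\dot y\in L^\infty(I;V)\cap L^2(I;X),\qquad\theta\in L^\infty(I\times\Omega)\cap L^2(I;H^1(\Omega)).
\end{equation}
If $\theta_0$ and $\theta_\flat$ are bounded away from zero, then so is $\theta$.

{\rm(ii)} (Uniqueness) If $\mathbb K$ is constant, there is exactly one weak solution satisfying \eqref{strong}. In particular, the scheme converges without passing to a subsequence.
\end{theorem}

We do not prove uniqueness in the case \eqref{ex1}.

\section{The staggered scheme}\label{sec:scheme}

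We first recall the determinant bound of {\sc Healey \& Kr\"omer} \cite{HK} and the Korn inequality of {\sc Pompe} \cite{Pompe}, in the uniform versions of \cite[Theorem 3.1, Corollary 3.4]{MR}. They apply here since, by \ref{W2} and \ref{H1}, the sublevels of $\cM$ in $\cY$ are bounded in $X$ and hence in $W^{2,p}$.

\begin{lemma}[Determinant bound and Korn's inequality]\label{lem:korn}
For each $M>0$ there are a compact set $K_M\subset GL^+(d)$ and $C_M>0$ such that every $y\in\cY$ with $\cM(y)\le M$ satisfies $\|y\|_X\le C_M$, $\nabla y\in K_M$ in $\overline\Omega$, and
\[
C_M^{-1}\|v\|_V^2\le A(y;v,v)\le C_M\|v\|_V^2\qquad\text{for all }v\in V.
\]
\end{lemma}

We will also use the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|G\|_\infty\le C\|G\|_2^{\lambda}\|G\|_{W^{1,p}}^{1-\lambda},\qquad\text{where }\lambda\in(0,1)\text{ solves }\ \frac\lambda2+\frac{1-\lambda}p=\frac{1-\lambda}d .
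\end{equation}

\subsection{Well-definedness and the total energy}
We introduce the notation
\begin{gather*}
A^k=A(y^{k-1};\cdot,\cdot),\qquad m_k=A^k(v^k,v^k),\qquad B^k=\partial_FE^\sharp(F^{k-1},F^k),\qquad S^k=u^{k-1}B^k,\\
\langle L^k,z\rangle=\langle\ell(t_k),z\rangle-\int_\Omega\partial_F(\Wel)^\sharp(F^{k-1},F^k):\nabla z\di x .
\end{gather*}
Thus $m_k$ is the total dissipation rate and $S^k$ is the thermal stress. If the constraint is inactive, the Euler-Lagrange equation of \eqref{mech-step} reads
\begin{equation}\label{EL}
A^k(v^k,z)+\langle\cH'(y^k),z\rangle+\int_\Omega S^k:\nabla z\di x=\langle L^k,z\rangle\qquad\text{for all }z\in X_0 .
\end{equation}

\begin{proposition}[Well-definedness and energy bound]\label{prop:scheme}
There are $M,\delta,\tau_0>0$ such that for $\tau\le\tau_0$ the scheme is well defined, $\theta_\tau\ge0$, \eqref{EL} holds for $k=1,\dots,N$, and
\[
\cE^k:=\cM(y^k)+\int_\Omega\theta^k\di x\le M\qquad\text{for }k=0,\dots,N .
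\]
\end{proposition}

\begin{proof}
\emph{Step 1 (Energy bound):} Suppose that the first $k$ steps exist, satisfy \eqref{EL}, and produce a nonnegative temperature. For $1\le j\le k$, we test \eqref{EL} with $y^j-y^{j-1}$. By \eqref{sharp} and the convexity of $\cH$,
\[
\cM(y^j)+\int_\Omega u^{j-1}E^j\di x+\tau m_j\le\cE^{j-1}+\langle\ell(t_j),y^j-y^{j-1}\rangle .
\]
Testing \eqref{therm-step} with $1$ gives
\[
\int_\Omega\theta^j\di x\le\int_\Omega u^{j-1}E^j\di x+\tau m_j+\kappa\int_{I_j}\int_\Gamma\theta_\flat\di S\di t .
\]
When these inequalities are added, the dissipation and the coupling term cancel. We sum over $j$, sum by parts in the loading term, and use $\|y^j\|_{H^1}\le C(1+\cE^j)^{1/2}$, which follows from \ref{W2}. This yields
\[
\max_{0\le j\le k}\cE^j\le C_*\Big(1+\max_{0\le j\le k}\cE^j\Big)^{1/2},
\]
where $C_*\ge\cE^0$ does not depend on $k$, $\tau$, or $\delta$. Hence $\cE^j\le M:=C_*^2+1$ for $j\le k$.

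\emph{Step 2 (Induction):} Choose $\delta$ such that the closed $\delta$-neighborhood of $K_M$ lies in $GL^+(d)$. Suppose that $k-1$ steps as in Step 1 have been constructed. Then $F^{k-1}\in K_M$ and $\|u^{k-1}\|_1\le C$. The admissible set in \eqref{mech-step} is a weakly closed subset of $X$ contained in $\cY$, and it is bounded in $H^1$. On this set, the two terms with $\sharp$ and the loading term are bounded independently of $k$ and $\tau$. By \ref{H1} and the compact embedding $X\subset C^1(\overline\Omega;\R^d)$, a minimizer $y^k$ exists.

Comparing with $y^{k-1}$ and using Lemma \ref{lem:korn}, we find $\cH(y^k)+\frac c\tau\|F^k-F^{k-1}\|_2^2\le C$. Thus $\|F^k-F^{k-1}\|_\infty\le C\tau^{\lambda/2}$ by \ref{H1} and \eqref{GN}. For $\tau_0$ small, independently of $k$, the constraint is inactive and \eqref{EL} holds. Problem \eqref{therm-step} is uniformly parabolic, with bounded nonnegative source and nonnegative $L^2$-data. It therefore has a unique solution, which is nonnegative. Now Step 1 applies to the first $k$ steps.
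\end{proof}

This proves Theorem \ref{thm:existence}(i). From now on, $\tau\le\tau_0$. By Lemma \ref{lem:korn},
\begin{equation}\label{basic}
\|y^k\|_X+\|B^k\|_{W^{1,p}}+\|L^k\|_{V^*}\le C,\qquad c\le E^k\le C,\qquad c\|v^k\|_V^2\le m_k\le C\|v^k\|_V^2 .
\end{equation}

\subsection{The potential temperature}
For $t\in I_k$ we define
\[
u_\tau=\frac{\theta_\tau}{E^k},\quad E_\tau=E^k,\quad b_\tau=\nabla(\Phi(F^k)),\quad \cK_\tau=\cK(F^k,\theta^{k-1}),\quad \zeta_\tau=\frac{\xi(F^{k-1},\nabla v^k)}{E^k},\quad m=m_k .
\]
Then $\|b_\tau\|_p\le C$, $c\le\cK_\tau\le C$, and $cm\le\|\zeta_\tau\|_1\le Cm$. The first inequality in Step 1 above gives $\tau m_k\le C$, so that testing \eqref{therm-step} with $1$ also shows $\sup_t\|u_\tau(t)\|_1\le C$.

By the choice of the initial value in \eqref{therm-step}, $u_\tau\in C(I;L^2(\Omega))$ and $u_\tau(t_k)=u^k$. Since $p>d$, multiplication by $E^k$ is an isomorphism of $H^1(\Omega)$. Testing \eqref{therm-step} with $\psi/E^k$, we obtain
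\begin{equation}\label{u-eq}
\langle\dot u_\tau,\psi\rangle+a_t(u_\tau,\psi)=\int_\Omega\zeta_\tau\psi\di x+\kappa\int_\Gamma\frac{\theta_\flat}{E_\tau}\psi\di S\qquad\text{for all }\psi\in H^1(\Omega),
\end{equation}
where
\[
a_t(w,\psi)=\int_\Omega\cK_\tau(\nabla w+wb_\tau)\cdot(\nabla\psi-\psi b_\tau)\di x+\kappa\int_\Gamma w\psi\di S .
\]
As $p>d$, the embedding $H^1\subset L^{2p/(p-2)}$ is compact. Hence, for every $\eta>0$,
\begin{equation}\label{drift}
\|wb_\tau\|_2\le\eta\|\nabla w\|_2+C_\eta\|w\|_2 .
\end{equation}
Consequently, $a_t$ is bounded on $H^1(\Omega)$ and $a_t(w,w)\ge c\|w\|_{H^1}^2-C\|w\|_2^2$. The embeddings $W^{1,p'}\subset L^{p/(p-2)}$ and $W^{1,p}\subset C(\overline\Omega)$ and the trace theorem give
\begin{equation}\label{a-dual}
\|wb_\tau\|_{p'}\le C\|w\|_{W^{1,p'}},\qquad |a_t(w,\psi)|\le C\|w\|_{W^{1,p'}}\|\psi\|_{W^{1,p}} .
\end{equation}
Integrating \eqref{u-eq} over $I_k$, we thus get, for all $\psi\in W^{1,p}(\Omega)$,
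\begin{equation}\label{u-incr}
\Big|\int_\Omega(u^k-u^{k-1})\psi\di x\Big|\le C\|\psi\|_\infty\int_{I_k}\big(m+\|\theta_\flat\|_{L^2(\Gamma)}\big)\di t+C\|\psi\|_{W^{1,p}}\int_{I_k}\|u_\tau\|_{W^{1,p'}}\di t .
\end{equation}

Let $U(t,s)$ be the evolution family on $L^2(\Omega)$ generated by the forms $a_t$. It is uniformly bounded, and testing with the negative part shows that it preserves nonnegativity. Let $u_\flat\ge0$ solve \eqref{u-eq} with $\zeta_\tau$ replaced by $0$ and with $u_\flat(0)=u^0$. The usual energy estimate bounds $u_\flat$ in $L^\infty(I;L^2)\cap L^2(I;H^1)$, and
\begin{equation}\label{duhamel}
u_\tau(t)=u_\flat(t)+\int_0^tU(t,s)\zeta_\tau(s)\di s .
\end{equation}
The following estimates are of the type of {\sc Nash} \cite{Nash} and {\sc Aronson} \cite{Aronson}. We include a proof for our boundary conditions. Time intervals are tacitly intersected with $I$.

\begin{lemma}[Smoothing estimates]\label{lem:smoothing}
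Let $q\in(1,2]$ and $\gamma_q=\frac d{2q'}$. For $0\le w_0\in L^2(\Omega)$, the function $w=U(\cdot,s)w_0$ satisfies
\begin{align}
\|w\|_{L^2(s,T;W^{1,q})}&\le C\|w_0\|_q, \label{sm1}\\
\|w(t)\|_q&\le C(t-s)^{-\gamma_q}\|w_0\|_1, \label{sm2}\\
\|w\|_{L^r(s,s+h;W^{1,q})}&\le Ch^{\frac1r-\frac12-\gamma_q}\|w_0\|_1\qquad\text{if }\ \tfrac12+\gamma_q<\tfrac1r\le1. \label{sm3}
\end{align}
\end{lemma}

Note that $\gamma_{p'}=\frac d{2p}<\frac12$, so that \eqref{sm3} applies with $q=p'$ and $r=1$.

\begin{proof}
We test the equation with $(w+\eta)^{q-1}$, $\eta>0$, and put $z=(w+\eta)^{q/2}$. Since $0\le w\le w+\eta$ and the boundary term is nonnegative,
\[
\tfrac1q\tfrac{\mathrm d}{\mathrm dt}\|z\|_2^2+c\|\nabla z\|_2^2\le C\|zb_\tau\|_2\|\nabla z\|_2+C\|zb_\tau\|_2^2 .
\]
By \eqref{drift}, this gives $\frac{\mathrm d}{\mathrm dt}\|z\|_2^2+c\|z\|_{H^1}^2\le C\|z\|_2^2$. H\"older's inequality shows $\|\nabla w\|_q\le C\|z\|_2^{2/q-1}\|\nabla z\|_2$. Gronwall's lemma and $\eta\to0$ now yield \eqref{sm1}.

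Let $\beta=\sup_{[s,s+h]}\|w\|_1$, which is finite. We combine $\frac{\mathrm d}{\mathrm dt}\|w\|_2^2+c\|w\|_{H^1}^2\le C\|w\|_2^2$ with Nash's inequality $\|w\|_2^{2+4/d}\le C\|w\|_{H^1}^2\|w\|_1^{4/d}$. This gives $\|w(t)\|_2\le C\beta(t-s)^{-d/4}$ on $(s,s+h]$. By interpolation, \eqref{sm2} holds there with $\beta$ in place of $\|w_0\|_1$. For $\rho\le h/2$, we apply \eqref{sm1} from time $s+\rho$ and obtain
\[
\|w\|_{L^r(s+\rho,s+2\rho;W^{1,q})}\le C\beta\rho^{\frac1r-\frac12-\gamma_q}.
\]
Summation over $\rho=2^{-l}h$, $l\ge1$, gives \eqref{sm3} with $\beta$ in place of $\|w_0\|_1$.

It remains to bound $\beta$. Testing with $1$ and using \eqref{a-dual}, we find $\beta\le\|w_0\|_1+C\beta h^{1/2-\gamma_{p'}}$. Thus $\beta\le2\|w_0\|_1$ for a small $h$ independent of $s$, $w_0$, and $\tau$. Iterating in time, we get $\sup_{[s,T]}\|w\|_1\le C\|w_0\|_1$.
\end{proof}

\subsection{Bound on the dissipation}

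\begin{proposition}[Total dissipation]\label{prop:diss}
We have $\int_0^Tm\di t\le C$. Moreover, $u_\tau$ is bounded in $L^r(I;W^{1,q}(\Omega))$ whenever $q\in(1,2]$ and $\frac12+\gamma_q<\frac1r\le1$.
\end{proposition}

\begin{proof}
Let $J=[t,t+h]\subset I$. We test \eqref{u-eq} with $1$. By \eqref{a-dual}, $\theta_\flat\ge0$, and the $L^1$-bound on $u_\tau$,
\[
\int_Jm\di s\le C+C\int_J\|u_\tau\|_{W^{1,p'}}\di s .
\]
On $J$ we have $u_\tau=u_\flat+U(\cdot,t)(u_\tau-u_\flat)(t)+\int_t^{\,\cdot}U(\cdot,s)\zeta_\tau(s)\di s$, where $0\le u_\tau-u_\flat\le u_\tau$. Therefore \eqref{sm3} gives
\[
\int_J\|u_\tau\|_{W^{1,p'}}\di s\le C+Ch^{\frac12-\gamma_{p'}}\Big(1+\int_Jm\di s\Big).
\]
For a small $h$ independent of $\tau$ and $t$, we conclude $\int_Jm\di s\le C$. Finitely many such intervals cover $I$. The second assertion follows from \eqref{duhamel}, \eqref{sm3}, and Minkowski's inequality.
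\end{proof}

\section{Dissipation on short time intervals}\label{sec:decay}

We extend the discrete solution to $k\le0$ by $y^k=y_0$ and $u^k=u^0$, with $v^k=0$ and $A^k$, $B^k$, $S^k$ given by the same formulas as before. For these indices we define $L^k$ by the left-hand side of \eqref{EL}. By \eqref{compat} and $\theta_0\in L^2(\Omega)$, it extends to an element of $V^*$. Thus \eqref{EL} and \eqref{basic} hold for all integers $k\le N$.

For $\mu\in[0,1)$, we say that $(\mathrm M_\mu)$ holds if there is $C$, independent of $\tau$, such that
\begin{equation}\tag{$\mathrm M_\mu$}
\sum_{k=j+1}^i\tau\|v^k\|_V^2+\|\nabla^2(y^i-y^j)\|_p^p\le C\big((i-j)\tau\big)^\mu\qquad\text{for all }j<i\le N .
\end{equation}
Property $(\mathrm M_0)$ is contained in \eqref{basic} and Proposition \ref{prop:diss}. In particular, only $(i-j)\tau\le1$ needs to be considered, and the property becomes stronger as $\mu$ grows. The aim of this section is the following result.

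\begin{theorem}[Improved a priori bounds]\label{thm:morrey}
Property $(\mathrm M_\mu)$ holds for every $\mu<1$, and $u_\tau$ is bounded in $L^\infty(I;L^2(\Omega))$.
\end{theorem}

\subsection{Estimates on the thermal stress}
Assume $(\mathrm M_\mu)$, and let $G=F^i-F^j$ with $|i-j|\tau\le h\le1$. Then
\begin{equation}\label{increments}
\|G\|_2\le Ch^{\frac{1+\mu}2},\qquad\|G\|_{W^{1,p}}\le Ch^{\frac\mu p},\qquad\|G\|_\infty\le Ch^{\frac\mu3+\frac\lambda6}.
\end{equation}
The first bound follows from the Cauchy-Schwarz inequality, and the second from $\|G\|_{W^{1,p}}\le C(\|\nabla G\|_p+\|G\|_2)$. For the third, \eqref{GN} gives the exponent $\frac\lambda2+\frac{(1-\lambda)\mu}d$, which is at least $\frac\mu3+\frac\lambda6$. Since $m$ is constant on each $I_k$, we also have
\begin{equation}\label{m-morrey}
\int_Jm\di t\le C|J|^\mu\qquad\text{for every interval }J.
\end{equation}

\begin{lemma}[Bounds on the potential temperature]\label{lem:u}
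Assume $(\mathrm M_\mu)$, and let $h\le1$ and $\nu>0$.

{\rm(i)} If $q=1$, or if $q\in(1,2]$ and $\gamma_q<\mu$, then $\sup_t\|u_\tau(t)\|_q\le C$.

{\rm(ii)} If $\nu<\min\{\frac12,\mu+\frac12-\gamma_{p'}\}$, then $\int_t^{t+h}\|u_\tau\|_{W^{1,p'}}\di s\le Ch^\nu$ for all $t\in I$.

{\rm(iii)} If $\mu>\frac12$ and $\nu<\min\{1,2\mu-\frac12\}$, then $\sum_{k=j+1}^i\tau\|u^k\|_2^2\le Ch^\nu$ for $h=(i-j)\tau$.
\end{lemma}

\begin{proof}
The function $u_\flat$ satisfies all three bounds, and so do the terms with $k\le0$ in (iii). It suffices to estimate the integral in \eqref{duhamel}.

(i) The case $q=1$ is already known. Otherwise, \eqref{sm2} and \eqref{m-morrey} give the bound $C\sum_{l\ge0}(2^{-l}T)^{\mu-\gamma_q}$.

(ii) By \eqref{sm3}, the sources at times $s\in(t-h,t+h)$ contribute at most $Ch^{1/2-\gamma_{p'}+\mu}$. By \eqref{sm2}, the earlier sources produce at time $t$ a function whose $L^{p'}$-norm is at most $C\sum_\rho\rho^{\mu-\gamma_{p'}}$, where $\rho=2^lh\le2T$ with $l\ge0$. By \eqref{sm1} and H\"older's inequality, they contribute at most $Ch^{1/2}$ times this sum. Both contributions are bounded by $Ch^\nu$.

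(iii) Put $\omega_k(\rho)=\int_{t_k-\rho}^{t_k}m\di t$. Since $\gamma_2\le\frac34$ and $m$ is constant on $I_k$, \eqref{sm2} yields
\[
\|u^k\|_2\le C+C\sum_\rho\rho^{-3/4}\omega_k(\rho),
\]
where now $\rho=2^l\tau\le2T$ with $l\ge0$. We always have $\omega_k(\rho)\le C\rho^\mu$. For $\rho\le h$, changing the order of summation also gives $\sum_{k=j+1}^i\tau\omega_k(\rho)\le C\rho h^\mu$. Hence $\sum_{k=j+1}^i\tau\omega_k(\rho)^2$ is bounded by $C\rho^{1+\mu}h^\mu$ if $\rho\le h$, and by $Ch\rho^{2\mu}$ otherwise. By Minkowski's inequality and $\mu>\frac12$,
\[
\Big(\sum_{k=j+1}^i\tau\|u^k\|_2^2\Big)^{\frac12}\le Ch^{\frac12}+Ch^{\frac\mu2}\sum_{\rho\le h}\rho^{\frac\mu2-\frac14}+Ch^{\frac12}\sum_{\rho>h}\rho^{\mu-\frac34}\le Ch^{\frac\nu2}.\qedhere
\]
\end{proof}

For $\mu\le\frac12$, part (iii) is not available. However, the thermal stress will enter our estimates only through the two quantities
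\begin{equation}\label{PQ}
P_{ij}=\int_\Omega(S^i-S^j):(F^i-F^j)\di x,\qquad Q_{ij}=\sum_{k=j+1}^i\int_\Omega(S^j-S^k):(F^k-F^{k-1})\di x .
\end{equation}
We fix a number $\varepsilon$ with $0<\varepsilon<\min\{\frac\lambda6,\frac1{2p},\frac12-\gamma_{p'}\}$.

\begin{lemma}[Increments of the thermal stress]\label{lem:PQ}
If $(\mathrm M_\mu)$ holds with $\mu\le\frac12$, then
\[
|P_{ij}|+|Q_{ij}|\le Ch^{\mu+\varepsilon}\qquad\text{for }j<i\le N\text{ and }h=(i-j)\tau\le1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1 (Quadratic terms):} Let $G$ and $G'$ satisfy \eqref{increments}, and define $q\in[1,2)$ by $\frac1{q'}=\frac\mu2$. Then either $q=1$ or $\gamma_q=\frac{d\mu}4<\mu$, so that $\|u^k\|_q\le C$ by Lemma \ref{lem:u}(i). We use $\|G\|_{2q'}^2\le\|G\|_2^\mu\|G\|_\infty^{2-\mu}$ and
\[
\mu\,\frac{1+\mu}2+(2-\mu)\Big(\frac\mu3+\frac\lambda6\Big)=\frac{7\mu+\mu^2+(2-\mu)\lambda}6\ge\mu+\frac\lambda6 .
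\]
H\"older's inequality then gives, for all $k$,
\begin{equation}\label{quad}
\int_\Omega u^k|G||G'|\di x\le Ch^{\mu+\varepsilon}.
\end{equation}

\emph{Step 2 (Increments of $u$):} Let $\psi_k$ satisfy $\|\psi_k\|_\infty\le Ch^{\lambda/6}$ and $\|\psi_k\|_{W^{1,p}}\le Ch^{\mu/p}$. By \eqref{u-incr}, \eqref{m-morrey}, and Lemma \ref{lem:u}(ii),
\begin{equation}\label{lin}
\sum_{k=j}^{i-1}\Big|\int_\Omega(u^k-u^{k-1})\psi_k\di x\Big|\le Ch^{\frac\lambda6}\big(h^\mu+h^{\frac12}\big)+Ch^{\frac\mu p+\nu}\le Ch^{\mu+\varepsilon}.
\end{equation}
A suitable choice of $\nu$ is possible because $\frac12+\frac\mu p\ge\mu+\frac1{2p}$ for $\mu\le\frac12$.

\emph{Step 3 (Conclusion):} Let $G=F^i-F^j$. We write
\[
P_{ij}=\sum_{k=j}^{i-1}\int_\Omega(u^k-u^{k-1})\,B^i:G\di x+\int_\Omega u^{j-1}(B^i-B^j):G\di x .
\]
By \eqref{basic} and \eqref{increments}, Step 2 applies to $\psi_k=B^i:G$. Step 1 applies to the last integral, since $|B^i-B^j|\le C(|G|+|F^{i-1}-F^{j-1}|)$.

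By \eqref{sharp}, we have $S^k:(F^k-F^{k-1})=u^{k-1}(E^k-E^{k-1})$. Summation by parts therefore gives
\[
Q_{ij}=\int_\Omega u^{j-1}\big(B^j:G-(E^i-E^j)\big)\di x-\sum_{k=j}^{i-1}\int_\Omega(u^k-u^{k-1})(E^i-E^k)\di x .
\]
The function $E$ is $C^2$, and all its arguments lie in a fixed compact subset of $GL^+(d)$. Hence the bracket in the first integral is bounded by $C(|G|+|F^j-F^{j-1}|)|G|$, and \eqref{quad} applies. Finally, $\|E^i-E^k\|_\infty\le C\|F^i-F^k\|_\infty$ and $\|E^i-E^k\|_{W^{1,p}}\le C\|F^i-F^k\|_{W^{1,p}}$, so that \eqref{lin} applies to the sum.
\end{proof}

\subsection{Improvement of the exponent}
The next result uses only the mechanical equation. We will apply it to two different ways of splitting the forces into $S^k$ and $L^k$.

\begin{proposition}[Decay estimate]\label{prop:decay}
Assume $(\mathrm M_\mu)$, and let $\nu<1$ satisfy $\mu<\nu\le\mu+\frac\lambda6$. Let $S^k\in L^2(\Omega;\R^{d\times d})$ and $L^k\in V^*$ be any sequences for which \eqref{EL} holds for all $k\le N$. Suppose that
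\begin{equation}\label{decay-hyp}
|P_{ij}|+|Q_{ij}|+\sum_{k=j+1}^i\tau\|L^k\|_{V^*}^2\le C\big((i-j)\tau\big)^\nu\qquad\text{whenever }0<(i-j)\tau\le1,
\end{equation}
with $P_{ij}$ and $Q_{ij}$ as in \eqref{PQ}. Then $(\mathrm M_\nu)$ holds.
\end{proposition}

\begin{proof}
For $n\in\mathbb N$, let
\[
\Xi(n)=\sup_{i\le N}\sum_{k=i-n+1}^i\tau\|v^k\|_V^2 .
\]
This function is bounded, nondecreasing, and subadditive. Let $\sigma\ge2$ be an integer to be chosen below, and let $h=n\tau$ satisfy $2\sigma h\le1$. Constants depending on $\sigma$ are written as $C_\sigma$.

\emph{Step 1 (Increments of the deformation):} We claim that
\begin{equation}\label{contraction}
\frac1h\|y^i-y^{i-l}\|_V^2\le\frac C\sigma\,\Xi(\sigma n)+C_\sigma h^\nu\qquad\text{for }i\le N,\ 1\le l\le2n .
\end{equation}
Put $z^k=y^k-y^{k-l}$ and $\mathcal J=\{i-\sigma n+1,\dots,i\}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{z-sum}
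\sum_{k\in\mathcal J}\tau\|z^k\|_V^2\le(l\tau)^2\,\Xi(\sigma n+l)\le8h^2\,\Xi(\sigma n).
\end{equation}
For $k\in\mathcal J$, we subtract \eqref{EL} at $k-l$ from \eqref{EL} at $k$ and test with $z^k$. The term with $\cH'$ is nonnegative. By \eqref{increments} and the Lipschitz continuity of $D$, the forms $A^k$ and $A^{k-l}$ differ from $A^i$ by at most $C(\sigma h)^{\lambda/6}$ in norm. Hence
\[
A^i(v^k-v^{k-l},z^k)\le e_k,
\]
where
\[
e_k=|P_{k,k-l}|+\Big(C(\sigma h)^{\frac\lambda6}\big(\|v^k\|_V+\|v^{k-l}\|_V\big)+\|L^k\|_{V^*}+\|L^{k-l}\|_{V^*}\Big)\|z^k\|_V .
\]
Since $\tau(v^k-v^{k-l})=z^k-z^{k-1}$ and $A^i$ is symmetric and positive, it follows that
\[
A^i(z^i,z^i)\le A^i(z^j,z^j)+2\sum_{k\in\mathcal J}\tau e_k\qquad\text{for all }j\in\mathcal J .
\]
We average over $j$ and use Lemma \ref{lem:korn}, \eqref{decay-hyp}, and \eqref{z-sum}. This gives
\[
\frac1h\|z^i\|_V^2\le\frac C\sigma\,\Xi(\sigma n)+C\sigma h^\nu+C(\sigma h)^{\frac\lambda6}\,\Xi(\sigma n)+C(\sigma h)^{\frac\nu2}\,\Xi(\sigma n)^{\frac12}.
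\]
The third term is at most $C_\sigma h^\nu$ by $(\mathrm M_\mu)$ and $\nu\le\mu+\frac\lambda6$. Young's inequality in the last term proves \eqref{contraction}.

\emph{Step 2 (Caccioppoli inequality):} Let $j\le i\le N$. Testing \eqref{EL} with $y^k-y^{k-1}$ and summing, we get
\[
\sum_{k=j+1}^i\tau m_k+\cH(y^i)-\cH(y^j)+\sum_{k=j+1}^i\int_\Omega S^k:(F^k-F^{k-1})\di x\le\sum_{k=j+1}^i\tau\langle L^k,v^k\rangle .
\]
We bound $\cH(y^i)-\cH(y^j)$ from below by \ref{H2}, and we express $\langle\cH'(y^j),y^i-y^j\rangle$ through \eqref{EL} at $j$. The terms with $S^k$ then combine to $Q_{ij}$. By Young's inequality,
\begin{multline}\label{cacc}
\sum_{k=j+1}^i\tau\|v^k\|_V^2+\|\nabla^2(y^i-y^j)\|_p^p\\
\le C\big(\|v^j\|_V+\|L^j\|_{V^*}\big)\|y^i-y^j\|_V+C|Q_{ij}|+C\sum_{k=j+1}^i\tau\|L^k\|_{V^*}^2 .
\end{multline}
Given $i_0\le N$, we can choose $j\in\{i_0-2n+1,\dots,i_0-n\}$ such that
\[
\|v^j\|_V^2+\|L^j\|_{V^*}^2\le h^{-1}\big(\Xi(n)+Ch^\nu\big).
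\]
For $i\in\{i_0-n,i_0\}$, Young's inequality, \eqref{decay-hyp}, and \eqref{contraction} turn \eqref{cacc} into
\begin{equation}\label{cacc2}
\sum_{k=j+1}^i\tau\|v^k\|_V^2+\|\nabla^2(y^i-y^j)\|_p^p\le\frac12\,\Xi(n)+\frac C\sigma\,\Xi(\sigma n)+C_\sigma h^\nu .
\end{equation}

\emph{Step 3 (Iteration):} We take $i=i_0$ in \eqref{cacc2} and then the supremum over $i_0$. This yields
\[
\Xi(n)\le\frac{C_1}\sigma\,\Xi(\sigma n)+C_\sigma h^\nu
\]
with $C_1$ independent of $\sigma$. As $\nu<1$, we can fix $\sigma$ with $C_1\sigma^{\nu-1}\le\frac12$. The number $\Xi_*=\sup_n\Xi(n)/(n\tau)^\nu$ is finite for each $\tau$. If $2\sigma h\le1$, we have just shown $\Xi(n)/h^\nu\le\frac12\Xi_*+C$. Otherwise $\Xi(n)/h^\nu\le C$ by $(\mathrm M_0)$. Hence $\Xi_*\le C$.

The right-hand side of \eqref{cacc2} is now bounded by $Ch^\nu$. Using both values of $i$ and the triangle inequality, we obtain $\|\nabla^2(y^{i_0}-y^{i_0-n})\|_p^p\le Ch^\nu$. For $2\sigma h>1$, this bound follows from \eqref{basic}.
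\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morrey}]
Suppose that $(\mathrm M_\mu)$ holds with $\mu\le\frac12$. By Lemma \ref{lem:PQ} and \eqref{basic}, Proposition \ref{prop:decay} gives $(\mathrm M_{\mu+\varepsilon})$. Starting from $(\mathrm M_0)$, we reach an exponent larger than $\frac12$ in finitely many steps.

If $\mu>\frac12$, we move the thermal stress to the right-hand side of \eqref{EL}. That is, we replace $S^k$ by $0$ and $L^k$ by a functional of norm at most $C(1+\|u^{k-1}\|_2)$. Then $P_{ij}=Q_{ij}=0$. Lemma \ref{lem:u}(iii) and Proposition \ref{prop:decay} give $(\mathrm M_\nu)$ for every $\nu<\min\{1,2\mu-\frac12,\mu+\frac\lambda6\}$. Finitely many repetitions reach any exponent below $1$. The $L^2$-bound follows from Lemma \ref{lem:u}(i), because $\gamma_2=\frac d4<1$.
\end{proof}

\section{Existence of weak solutions}\label{sec:limit}

We now let $\tau\to0$, passing to subsequences without relabeling. On $I_k$ we set $\overline y_\tau=y^k$, $\underline y_\tau=y^{k-1}$, $\overline u_\tau=u^k$, and $\underline u_\tau=u^{k-1}$.

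By \eqref{basic} and Proposition \ref{prop:diss}, $\hat y_\tau$ is bounded in $L^\infty(I;X)\cap H^1(I;H^1)$. By \eqref{increments} and the Arzel\`a-Ascoli theorem, there is $y$ in this space such that
\begin{equation}\label{y-conv}
\hat y_\tau,\ \overline y_\tau,\ \underline y_\tau\to y\ \text{ in }C^1(\overline\Omega;\R^d)\text{ uniformly in }t,\qquad\dot{\hat y}_\tau\rightharpoonup\dot y\ \text{ in }L^2(I;V).
\end{equation}
Moreover, $\overline y_\tau(t)\rightharpoonup y(t)$ in $X$ for every $t$, $y(0)=y_0$, and $\nabla y\in K_M$ everywhere.

\begin{lemma}[Convergence of the temperatures]\label{lem:u-conv}
There is $0\le u\in L^\infty(I;L^2(\Omega))$ such that $u_\tau\to u$ and $\underline u_\tau\to u$ in $L^2(I\times\Omega)$. Furthermore, $u_\tau\rightharpoonup u$ in $L^r(I;W^{1,q}(\Omega))$ for all $q,r>1$ as in Proposition \ref{prop:diss}.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:diss}, \eqref{u-eq}, and \eqref{a-dual}, $u_\tau$ is bounded in $L^1(I;W^{1,4/3})$ and $\dot u_\tau$ is bounded in $L^1(I;(W^{1,p})^*)$. The embedding $W^{1,4/3}\subset L^2$ is compact for $d\le3$. The Aubin-Lions theorem in the form of \cite[Corollary 4]{Simon} therefore gives $u_\tau\to u$ in $L^1(I;L^2)$. By Theorem \ref{thm:morrey}, the convergence also holds in $L^2(I\times\Omega)$. The weak convergence follows from Proposition \ref{prop:diss}.

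It remains to treat the nodal values. Let $w\in H^1(\Omega)$. Testing the equation for $U(\cdot,t)w$ with $U(\cdot,t)w-w$, we find $\|U(t',t)w-w\|_2^2\le C(t'-t)\|w\|_{H^1}^2$. The operators $U(t',t)$ are uniformly bounded on $L^2$, and the unit ball of $W^{1,4/3}$ is precompact in $L^2$. By density, there are numbers $\eta_\tau\to0$ such that
\[
\|U(t_k,t)w-w\|_2\le\eta_\tau\|w\|_{W^{1,4/3}}\qquad\text{for }t\in I_k,\ w\in W^{1,4/3}(\Omega).
\]
Duhamel's formula on $[t,t_k]$, \eqref{sm2}, and the energy estimate for the boundary source give
\[
\|u^k-u_\tau(t)\|_2\le\eta_\tau\|u_\tau(t)\|_{W^{1,4/3}}+C\tau^{1/4}m_k+C\|\theta_\flat\|_{L^2(I_k\times\Gamma)} .
\]
Thus $\overline u_\tau-u_\tau\to0$ in $L^1(I;L^2)$, and by Theorem \ref{thm:morrey} also in $L^2(I\times\Omega)$. Since $\underline u_\tau=\overline u_\tau(\cdot-\tau)$ outside $I_1$, the claim follows from the continuity of translations.
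\end{proof}

We set $\theta=uE(\nabla y)$. Then $\theta_\tau\to\theta$ in $L^2(I\times\Omega)$, and we may assume that $\cK_\tau\to\cK(\nabla y,\theta)$ almost everywhere. Multiplication by $E(\nabla y(t))$ is bounded on $W^{1,q}(\Omega)$ for $q\le2$, uniformly in $t$. Hence $\theta$ has the regularity stated in Theorem \ref{thm:existence}(iii), because for $q=r$ the condition $\frac12+\gamma_q<\frac1r$ reads $r<\frac{d+2}{d+1}$.

As the thermal stress now converges strongly in $L^2$, we can use the energy comparison of \cite[Section 4]{BFK} and \cite{MR}.

\begin{proposition}[Mechanical equation and strong convergence]\label{prop:mech}
The pair $(y,\theta)$ satisfies \eqref{weak-mech}, and for all $t\in I$,
\begin{equation}\label{mech-balance}
\cM(y(t))+\int_0^t\!\!\int_\Omega\xi(\nabla y,\nabla\dot y)+\theta\,\partial_F\Phi(\nabla y):\nabla\dot y\di x\di s=\cM(y_0)+\int_0^t\langle\ell,\dot y\rangle\di s .
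\end{equation}
Moreover, $\nabla^2\overline y_\tau\to\nabla^2y$ in $L^p(I\times\Omega)$ and $\dot{\hat y}_\tau\to\dot y$ in $L^2(I;V)$.
\end{proposition}

\begin{proof}
\emph{Step 1 (Limit equation):} On $I_k$, define $\mathcal L_\tau,\Lambda_\tau\in V^*$ by
\[
\langle\mathcal L_\tau,z\rangle=\langle L^k,z\rangle-\int_\Omega S^k:\nabla z\di x,\qquad \Lambda_\tau=\mathcal L_\tau-A(\underline y_\tau;\dot{\hat y}_\tau,\cdot).
\]
By \eqref{y-conv}, Lemma \ref{lem:u-conv}, and $u\,\partial_FE=\theta\,\partial_F\Phi$, we have $\mathcal L_\tau\to\mathcal L$ strongly in $L^2(I;V^*)$, where
\[
\langle\mathcal L,z\rangle=\langle\ell,z\rangle-\int_\Omega\big(\partial_F\Wel(\nabla y)+\theta\,\partial_F\Phi(\nabla y)\big):\nabla z\di x .
\]
Hence $\Lambda_\tau\rightharpoonup\Lambda:=\mathcal L-A(y;\dot y,\cdot)$ in $L^2(I;V^*)$. By \eqref{EL}, $\Lambda_\tau=\cH'(\overline y_\tau)$ on $X_0$. For $z\in L^\infty(I;X_0)$, \ref{H2} thus gives
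\[
\int_0^T\cH(y+z)\di t\ge\int_0^T\cH(\overline y_\tau)+\langle\Lambda_\tau,y+z-\overline y_\tau\rangle+c\|\nabla^2(y+z-\overline y_\tau)\|_p^p\di t .
\]
We pass to the limit by \eqref{y-conv}, weak lower semicontinuity, and Fatou's lemma. For $z=0$ we obtain the convergence of the second gradients. For general $z$ we obtain $\int_0^T\cH(y+z)-\cH(y)\di t\ge\int_0^T\langle\Lambda,z\rangle\di t$. As $X_0$ is separable, $\Lambda(t)=\cH'(y(t))$ on $X_0$ for a.e.\ $t$. This is \eqref{weak-mech}.

\emph{Step 2 (Comparison of energy balances):} We use the chain rule \cite[Lemme 3.3]{Brezis}: if $\mathcal G$ is proper, convex, and lower semicontinuous on $V$, $z\in H^1(I;V)$, $\Lambda\in L^2(I;V^*)$, and $\Lambda\in\partial\mathcal G(z)$ a.e., then $\mathcal G\circ z$ is absolutely continuous on $I$ with derivative $\langle\Lambda,\dot z\rangle$. By \ref{H1}, it applies to $\mathcal G=\cH(\id+\cdot)$, extended by $+\infty$ outside $X_0$. Therefore
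\begin{equation}\label{chain}
\int_0^tA(y;\dot y,\dot y)\di s=\cH(y_0)-\cH(y(t))+\int_0^t\langle\mathcal L,\dot y\rangle\di s,
\end{equation}
which is \eqref{mech-balance}. On the discrete level, testing \eqref{EL} with $y^k-y^{k-1}$ gives
\[
\int_0^TA(\underline y_\tau;\dot{\hat y}_\tau,\dot{\hat y}_\tau)\di t\le\cH(y_0)-\cH(y^N)+\int_0^T\langle\mathcal L_\tau,\dot{\hat y}_\tau\rangle\di t .
\]
By lower semicontinuity and \eqref{chain}, the limit superior of the left-hand side is at most $\int_0^TA(y;\dot y,\dot y)\di t$. Together with \eqref{y-conv}, this implies
\[
\int_0^TA(\underline y_\tau;\dot{\hat y}_\tau-\dot y,\dot{\hat y}_\tau-\dot y)\di t\to0 .
\]
Lemma \ref{lem:korn} concludes the proof.
\end{proof}

\begin{proposition}[Heat equation]\label{prop:heat}
The pair $(y,\theta)$ satisfies \eqref{weak-heat}.
\end{proposition}

\begin{proof}
Given $\varphi$ as in Definition \ref{def:weak}, let $\psi=E(\nabla y)\varphi$. This function belongs to $L^\infty(I;W^{1,p})\cap H^1(I;L^2)$, so it is admissible in \eqref{u-eq}. We obtain
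\[
\int_0^T\Big(a_t(u_\tau,\psi)-\int_\Omega u_\tau\dot\psi\di x\Big)\di t=\int_\Omega\theta_0\varphi(0)\di x+\int_0^T\Big(\int_\Omega\zeta_\tau\psi\di x+\kappa\int_\Gamma\frac{\theta_\flat}{E_\tau}\psi\di S\Big)\di t .
\]
By Proposition \ref{prop:mech}, $\zeta_\tau\psi\to\xi(\nabla y,\nabla\dot y)\varphi$ in $L^1(I\times\Omega)$. Also, $\psi/E_\tau\to\varphi$ uniformly. By Lemma \ref{lem:u-conv},
\[
u_\tau\dot\psi\to u\dot\psi=\theta\dot\varphi+\theta\,\big(\partial_F\Phi(\nabla y):\nabla\dot y\big)\varphi\qquad\text{in }L^1(I\times\Omega).
\]
Let $b=\nabla(\Phi(\nabla y))$. By Proposition \ref{prop:mech} and \eqref{basic}, $b_\tau\to b$ in $L^s(I;L^p)$ for every $s<\infty$. In the same spaces,
\[
\cK_\tau(\nabla\psi-\psi b_\tau)\to\cK(\nabla y,\theta)(\nabla\psi-\psi b)=E(\nabla y)\,\cK(\nabla y,\theta)\nabla\varphi .
\]
By \eqref{a-dual} and Lemma \ref{lem:u-conv}, $\nabla u_\tau+u_\tau b_\tau\rightharpoonup\nabla u+ub=\nabla\theta/E(\nabla y)$ in $L^r(I;L^{p'})$ for some $r>1$. The boundary term in $a_t$ converges by the weak continuity of the trace. This gives \eqref{weak-heat}.
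\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Part (i) is Proposition \ref{prop:scheme}. Part (ii) follows from \eqref{y-conv}, Lemma \ref{lem:u-conv}, and Propositions \ref{prop:mech}--\ref{prop:heat}. The regularity of $\theta$ was noted after Lemma \ref{lem:u-conv}, and \eqref{morrey-limit} follows from Theorem \ref{thm:morrey} by lower semicontinuity. Finally, we take $\varphi=\varphi(t)$ in \eqref{weak-heat} and add \eqref{mech-balance} to obtain \eqref{energy-balance}.
\end{proof}

\section{Regularity and uniqueness for linear hyperstress}\label{sec:unique}

In this section the assumptions of Theorem \ref{thm:unique} are in force. Then $\cH'$ is linear and $\langle\cH'(z),z\rangle=2\cH(z)$. By \ref{H1} and homogeneity,
\begin{equation}\label{X-norm}
\|\nabla z\|_\infty^2+\|\nabla z\|_{W^{1,p}}^2\le C\|z\|_X^2\le C\big(\cH(z)+\|z\|_V^2\big)\qquad\text{for }z\in X_0 .
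\end{equation}

\begin{lemma}[Bound on the velocities]\label{lem:velocity}
For small $\tau$,
\[
\max_km_k+\sum_{k=1}^N\tau\|v^k\|_X^2+\int_0^T\|u_\tau\|_{H^1}^2\di t\le C .
\]
\end{lemma}

\begin{proof}
We test \eqref{u-eq} with $u_\tau$. On $I_j$, Theorem \ref{thm:morrey} gives $\int_\Omega\zeta_\tau u_\tau\di x\le C\sqrt{m_j}\,\|v^j\|_X$. With Proposition \ref{prop:diss}, it follows that for every $\eta>0$,
\begin{equation}\label{u-H1}
\int_0^{t_k}\|u_\tau\|_{H^1}^2\di t\le C_\eta+\eta\sum_{j=1}^k\tau\|v^j\|_X^2 .
\end{equation}
Testing \eqref{EL} for $k=1$ with $v^1$ and using \eqref{compat}, we find $m_1+2\tau\cH(v^1)\le C\|v^1\|_V$. Hence $m_1+\tau\|v^1\|_X^2\le C$.

For $k\ge2$, we test the difference of \eqref{EL} at $k$ and at $k-1$ with $v^k$. This gives
\[
m_k+2\tau\cH(v^k)=A^{k-1}(v^{k-1},v^k)+\langle L^k-L^{k-1},v^k\rangle-\int_\Omega(S^k-S^{k-1}):\nabla v^k\di x .
\]
The first two terms on the right satisfy
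\begin{align*}
A^{k-1}(v^{k-1},v^k)&\le\tfrac12m_{k-1}+\tfrac12A^{k-1}(v^k,v^k)\le\tfrac12(m_{k-1}+m_k)+C\tau\sqrt{m_{k-1}m_k}\,\|v^k\|_X,\\
\|L^k-L^{k-1}\|_{V^*}&\le\int_{I_k}\|\dot\ell\|_{V^*}\di t+C\tau\big(\sqrt{m_{k-1}}+\sqrt{m_k}\big).
\end{align*}
For the third, we write $S^k-S^{k-1}=(u^{k-1}-u^{k-2})B^k+u^{k-2}(B^k-B^{k-1})$. By \eqref{u-incr} and $\|u^{k-2}\|_2\le C$,
\[
\Big|\int_\Omega(S^k-S^{k-1}):\nabla v^k\di x\Big|\le C\|v^k\|_X\Big(\int_{I_{k-1}}\big(1+m+\|u_\tau\|_{H^1}\big)\di t+\tau\sqrt{m_{k-1}}+\tau\sqrt{m_k}\Big).
\]
Young's inequality and \eqref{X-norm} lead to
\[
m_k-m_{k-1}+c\tau\|v^k\|_X^2\le C\tau(1+m_{k-1})(m_{k-1}+m_k)+C\int_{t_{k-2}}^{t_k}\big(1+\|u_\tau\|_{H^1}^2+\|\dot\ell\|_{V^*}^2\big)\di t .
\]
We sum these inequalities and use \eqref{u-H1} with $\eta$ small. The result is
\[
m_k+c\sum_{j=1}^k\tau\|v^j\|_X^2\le C+C\sum_{j=2}^k\tau(1+m_{j-1})(m_{j-1}+m_j).
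\]
The coefficients $\tau(1+m_{j-1})$ have a bounded sum, and by $(\mathrm M_{1/2})$ each of them is at most $C\tau^{1/2}$. For small $\tau$, we can therefore absorb the term with $m_k$ and apply the discrete Gronwall lemma. The bound on $u_\tau$ then follows from \eqref{u-H1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
\emph{Step 1 (Regularity):} Lemma \ref{lem:velocity} gives all of \eqref{strong} except for the boundedness of $\theta$. Write $\xi=\xi(\nabla y,\nabla\dot y)$ and $\chi=\partial_F\Phi(\nabla y):\nabla\dot y$. Then $\xi\in L^1(I;L^\infty)$, $\chi\in L^2(I;L^\infty)$, and $\xi+\theta\chi\in L^2(I\times\Omega)$. Hence $\dot\theta\in L^2(I;(H^1)^*)$, and $\theta$ is a variational solution of the heat equation. Let $\Theta$ solve
\[
\dot\Theta=\|\xi\|_\infty+\|\chi\|_\infty\Theta,\qquad\Theta(0)=\max\{\|\theta_0\|_\infty,\|\theta_\flat\|_{L^\infty(I\times\Gamma)}\}.
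\]
Testing with $w=(\theta-\Theta)^+$ gives $\frac{\mathrm d}{\mathrm dt}\|w\|_2^2\le2\|\chi\|_\infty\|w\|_2^2$, so that $\theta\le\Theta$. If $\theta_0,\theta_\flat\ge\theta_*>0$, the same argument shows $\theta(t)\ge\theta_*\exp(-\int_0^t\|\chi\|_\infty\di s)$.

\emph{Step 2 (Uniqueness):} Let $(y_1,\theta_1)$ and $(y_2,\theta_2)$ be weak solutions satisfying \eqref{strong}. Their mechanical energies are bounded, so that Lemma \ref{lem:korn} applies. Put $z=y_1-y_2$, $\vartheta=\theta_1-\theta_2$, and
\[
Z=\cH(z)+\|z\|_V^2,\qquad \beta=1+\|\dot y_1\|_X+\|\dot y_2\|_X+\|\nabla\theta_2\|_2\in L^2(I).
\]
We test the difference of the equations \eqref{weak-mech} with $\dot z$. Since $\|\dot y_2\|_V$ and $\|\theta_2\|_\infty$ are bounded,
\[
\tfrac{\mathrm d}{\mathrm dt}\cH(z)+A(y_1;\dot z,\dot z)\le C\big(\|\nabla z\|_\infty+\|\vartheta\|_2\big)\|\dot z\|_V .
\]
By \eqref{X-norm} and Young's inequality, this implies
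\begin{equation}\label{uni1}
\dot Z+c\|\dot z\|_V^2\le C\big(Z+\|\vartheta\|_2^2\big).
\end{equation}
The two heat sources differ in $L^2(\Omega)$ by at most $C\beta(\|\dot z\|_V+Z^{1/2}+\|\vartheta\|_2)$. As $\mathbb K$ is constant, the two conductivities differ in $L^\infty(\Omega)$ by at most $CZ^{1/2}$. Testing the difference of the heat equations with $\vartheta$ thus gives
\begin{equation}\label{uni2}
\tfrac{\mathrm d}{\mathrm dt}\|\vartheta\|_2^2+c\|\nabla\vartheta\|_2^2\le C\beta Z^{\frac12}\|\nabla\vartheta\|_2+C\beta\big(\|\dot z\|_V+Z^{\frac12}+\|\vartheta\|_2\big)\|\vartheta\|_2 .
\end{equation}
We add \eqref{uni1} and \eqref{uni2} and absorb $\|\dot z\|_V$ and $\|\nabla\vartheta\|_2$. This yields
\[
\tfrac{\mathrm d}{\mathrm dt}\big(Z+\|\vartheta\|_2^2\big)\le C\beta^2\big(Z+\|\vartheta\|_2^2\big).
\]
By Gronwall's lemma, $z=0$ and $\vartheta=0$. Since the limit of the scheme is unique, no subsequence is needed.
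\end{proof}

\end{document}
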